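\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sample complexity of generalized trace reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized trace reconstruction is the problem of learning a product distribution through a deletion channel. A row of $n$ coins with unknown biases is tossed, each outcome is deleted with probability $\delta$, and the learner sees the surviving bits without their positions. For constant $\delta$, the number of such traces needed to estimate the biases was known only to lie between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$.

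We show that it is $2^{n^{1-o(1)}}$. More precisely, for any fixed average error per coin below the trivial value $1/2$:
\begin{itemize}
\item if $1/n\ll\delta\le1/\log n$, the sample complexity is $\exp(\Theta(\delta n))$, so waiting for traces with no deletions is optimal up to a constant in the exponent;
\item if $\delta$ is constant, it is at least $\exp(\Omega(n/\log n))$ and at most $\exp(o(n))$, so waiting is no longer optimal.
\end{itemize}
Both results come from evaluating a minimal total variation program by complex analysis, which parallels the approach of Polyanskiy, Suresh and Wu to population recovery. The hard instance has an envelope resembling the extremal function of the three-lines theorem, and the upper bound propagates smallness along the string.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

Let $p\in[0,1]^n$ be unknown and let $\delta\in(0,1)$ be known. Put $\rho=1-\delta$. A \emph{trace} of $p$ is generated in two steps:
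\begin{itemize}
\item draw independent bits $X_i\sim\Ber(p_i)$, $i=1,\dots,n$;
\item delete each bit independently with probability $\delta$ and concatenate the rest.
\end{itemize}
Write $Q_p$ for the law of the trace. The task is to estimate $p$ from $N$ independent traces. This model was introduced by Rivkin, Valiant and Valiant \cite{RVV}. It describes unaligned sequences that undergo deletions and site-specific mutations. For $p\in\{0,1\}^n$ it is ordinary trace reconstruction.

We measure the error per coordinate and define the sample complexity
\[
N^*(n,\delta,\epsilon)=\min\Big\{N:\ \inf_{\hat p}\sup_{p\in[0,1]^n}\frac1n\E_p\|\hat p-p\|_1\le\epsilon\Big\}.
\]
The constant guess $\hat p_i=1/2$ has error at most $1/2$, so the range of interest is $\epsilon\in(0,1/2)$. Lower bounds for this loss also apply to the $\ell_\infty$ loss.

\subsection{Prior work}

For binary strings and constant $\delta$, complex-analytic arguments gave upper bounds of $\exp(O(n^{1/3}))$ traces \cite{NP,DOS} and then $\exp(\tilde O(n^{1/5}))$ traces \cite{Chase}. In 2026, Burudgunte, Valiant and Wang \cite{BVW} showed that quasipolynomially many traces suffice, and a lower bound of $n^{\Omega(\log\log n)}$ was given in \cite{OAI}.

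Real-valued strings are harder. It is shown in \cite{RVV} that, when $\delta$ is at least of order $n^{-1/2}$, estimating $p$ to constant $\ell_\infty$ error or to $\ell_1$ error $o(\sqrt n)$ requires $2^{\Omega(\sqrt n)}$ traces. The same paper shows that a uniformly random $p$ can be recovered from polynomially many traces if $\delta$ is a small constant. To our knowledge, the only worst-case upper bound is the obvious one: a trace is intact with probability $\rho^n$, and one can average the intact traces. This leaves three questions.
\begin{itemize}
\item Is the correct exponent closer to $\sqrt n$ or to $n$?
\item Is the difficulty confined to a few coordinates, or is it hard even to estimate a typical one?
\item Can any estimator do substantially better than waiting for intact traces?
\end{itemize}

\subsection{New results}

The first theorem answers the first two questions. Beating the constant guess by any fixed margin requires nearly exponentially many traces.

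\begin{theorem}[All deletion rates]\label{thm:all}
Fix $\epsilon\in(0,1/2)$. There are $c,C,n_0>0$, depending only on $\epsilon$, such that for all $n\ge n_0$ and $\delta\in(0,1)$,
\[
c\min\Big\{\frac{\delta n}{1-\delta},\frac{n}{\log n}\Big\}-C\ \le\ \log N^*(n,\delta,\epsilon)\ \le\ n\log\frac1{1-\delta}+C .
\]
\end{theorem}

Thus $\log N^*=\Theta(\delta n)$ when $1/n\ll\delta\le1/\log n$. For constant $\delta$ the exponent is determined up to a factor $\log n$. It is natural to suspect that this factor is an artifact and that the exponent is linear in $n$. The second theorem shows that it is not linear, and answers the third question.

\begin{theorem}[Constant deletion rate]\label{thm:const}
For fixed $\delta\in(0,1)$ and $\epsilon\in(0,1/2)$, we have $\log N^*(n,\delta,\epsilon)=o(n)$.
\end{theorem}

\begin{remark}[An elbow, and what remains open]
The exponent is proportional to $\delta n$ up to $\delta=1/\log n$, and it falls below every fixed multiple of $\delta n$ once $\delta$ is constant. We do not determine its exact order between $n/\log n$ and $o(n)$ in the latter regime. Theorem~\ref{thm:const} is proved for the $\ell_1$ loss only, and it makes no claim about running time.
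\end{remark}

\subsection{Technical contributions}

We share some complex-analytic tools with Polyanskiy, Suresh and Wu \cite{PSW}. They express the minimax risk of population recovery through a minimal total variation program, which governs both linear estimators and Le Cam's two-point bound. They then evaluate the program in the complex domain. The three-lines theorem gives one bound, and its extremal function $\beta^{(1+z)/(1-z)}$ gives the least favorable pair.

Here the unknown law is a product measure, so the program is not linear, and all joint moments of the bits must be controlled together. For the lower bound we take the two strings $\frac12\pm b(-1)^ia(i)$, where $a$ is a slowly varying envelope. The idea of comparing two strings that differ by a parity, through an alternating sum, is due to \cite{RVV}. We add two ingredients.
\begin{enumerate}
\item We slide the alternating pattern under a fixed envelope. The trace law is then essentially $2$-periodic in the displacement. It is also smooth in the displacement, in total variation, because the \emph{entire product measure} extends analytically to a strip. A smooth periodic function is nearly constant.
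\item We take $a$ to be a double exponential, which resembles the extremal function of \cite{PSW} under a conformal map to that strip. In a strip of width $\sigma$ it climbs from exponentially small values to $1$ over a distance $O(\sigma\log n)$. This allows $\sigma\asymp n/\log n$.
\end{enumerate}

For the upper bound we use $H^\infty$ estimates to show that agreement of two strings spreads from left to right. A stretch on which they agree fixes the position of later coordinates up to its own periods. A discrepancy that breaks one of these periods is exposed by a product of linearly many differences. Statistics of contiguous windows, and a case distinction by periodicity, are also used for binary strings in \cite{Chase}; see \cite{CDLSS} for the former.

\subsection{Notation}

We write $\TV(P,Q)=\frac12\|P-Q\|_1$ and $\Delta G(s)=G(s+1)-G(s)$. For finitely supported $f:\mathbb Z\to\mathbb R$, let $\hat f(\theta)=\sum_jf(j)e^{ij\theta}$. Logarithms are natural.

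We use the \emph{two-constants theorem} \cite[Section 4.3]{Ransford}, the general form of the three-lines theorem. Let $H$ be analytic on a disk or a ring domain and continuous on its closure. If $|H|\le M$ on the boundary and $|H|\le m\le M$ on a part $E$ of the boundary, then $|H(z)|\le M(m/M)^{\omega(z)}$, where $\omega(z)$ is the harmonic measure of $E$ seen from $z$.

\section{Reduction to a minimal total variation program}

For $\epsilon\in(0,1]$ define
\begin{equation}\label{eq:t}
t(\epsilon)=\min\{\TV(Q_p,Q_q):\ p,q\in[0,1]^n,\ \|p-q\|_1\ge\epsilon n\}.
\end{equation}
Intact traces identify $p$, so $t(\epsilon)>0$ by compactness. The following standard bounds of Le Cam and Yatracos (see \cite{DL}) take the place of the linear programming duality of \cite{PSW}.

\begin{proposition}\label{prop:red}
For $0<\epsilon<\epsilon'\le1/2$ and an absolute constant $C$,
\[
\frac{1-\epsilon/\epsilon'}{t(2\epsilon')}\ \le\ N^*(n,\delta,\epsilon)\ \le\ \frac{Cn}{t(\epsilon/2)^2}\log\frac{n}{\epsilon\, t(\epsilon/2)} .
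\]
\end{proposition}

\begin{proof}
Let $p,q$ attain $t(2\epsilon')$. For any estimator based on $N$ traces,
\[
\E_p\|\hat p-p\|_1+\E_q\|\hat p-q\|_1\ge\|p-q\|_1\big(1-\TV(Q_p^{\otimes N},Q_q^{\otimes N})\big)\ge2\epsilon'n\big(1-Nt(2\epsilon')\big).
\]
This gives the left inequality.

For the right inequality put $t=t(\epsilon/2)$. Let $\mathcal G\subset[0,1]^n$ be a grid of mesh at most $t/(10n)$ with $|\mathcal G|\le(10n/t+2)^n$. Let $\mathcal A$ consist of the sets $\{y:Q_u(y)>Q_v(y)\}$ for $u,v\in\mathcal G$, and write $\|\nu\|_{\mathcal A}=\max_{A\in\mathcal A}|\nu(A)|$. Let $\hat Q$ be the empirical law, and let $\hat p$ minimize $\|\hat Q-Q_u\|_{\mathcal A}$ over $u\in\mathcal G$.

The grid point $p'$ nearest to $p$ has $\TV(Q_{p'},Q_p)\le\|p'-p\|_1\le t/10$. Also $\TV(Q_{\hat p},Q_{p'})\le2\|\hat Q-Q_{p'}\|_{\mathcal A}$. Hence
\[
\TV(Q_{\hat p},Q_p)\le2\|\hat Q-Q_p\|_{\mathcal A}+3t/10 .
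\]
By Hoeffding's inequality, $\|\hat Q-Q_p\|_{\mathcal A}\le t/4$ except with probability $2|\mathcal G|^2e^{-Nt^2/8}$. In that case $\TV(Q_{\hat p},Q_p)<t$, and so $\|\hat p-p\|_1<\epsilon n/2$. Choose $N$ to make the exceptional probability at most $\epsilon/2$.
\end{proof}

The next two sections bound $t$ from above and from below.

\section{Two nearly indistinguishable strings}

\begin{proposition}\label{prop:close}
For each $\eta\in(0,1)$ there are $c,n_0>0$ such that for all $n\ge n_0$ and $\delta\in(0,1)$,
\[
t(1-\eta)\le4\exp\Big(-c\min\Big\{\frac{\delta n}{\rho},\frac n{\log n}\Big\}\Big).
\]
\end{proposition}

Section~\ref{sec:pair} constructs the pair and joins its two members by a sliding family. Section~\ref{sec:smooth} shows that this family is smooth, and Section~\ref{sec:alt} plays smoothness against periodicity. Throughout, $n$ is large in terms of $\eta$.

\subsection{The least favorable pair}\label{sec:pair}

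Set
\[
L=\Big\lfloor\frac{\eta n}{40}\Big\rfloor,\qquad \sigma=\frac L{\log n},\qquad \mu=\frac{n+1}2,\qquad \lambda=e^{-(n/2-4L)/\sigma},\qquad b=\frac12-\frac\eta4,
\]
and define the entire function
\[
a(z)=\exp\Big(-\lambda\cosh\frac{z-\mu}\sigma\Big).
\]
This is the product of two copies of $\beta^{(1+w)/(1-w)}$, with $\beta=e^{-\lambda/2}$ and $\frac{1+w}{1-w}=e^{\pm(z-\mu)/\sigma}$. Since $e^{|u|}/2\le\cosh u\le e^{|u|}$ and $e^{L/\sigma}=n$, for integers $i$ we have
\begin{equation}\label{eq:env}
a(i)\ge1-\frac1n\quad\text{if }5L<i\le n-5L,\qquad\quad a(i)\le e^{-n^2/2}\quad\text{if }i\le2L\text{ or }i>n-2L.
\end{equation}
The two strings are
\[
p^\pm_i=\tfrac12\pm b(-1)^ia(i),\qquad i=1,\dots,n.
\]
By \eqref{eq:env},
\begin{equation}\label{eq:sep}
\|p^+-p^-\|_1\ge(1-\eta/2)(1-1/n)(n-10L)\ge(1-\eta)n .
\end{equation}

Let $m=n-3L$. For $s\in\mathbb C$ put
\[
\pi_j(s)=\tfrac12+b(-1)^{L+j}a(L+j+s),\qquad M(s)=\bigotimes_{j=1}^m\Ber(\pi_j(s)).
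\]
Here $\Ber(\pi)$ denotes the vector $(1-\pi,\pi)$, so $M(s)$ is a complex measure on $\{0,1\}^m$. For an integer $0\le s\le L$, let $G(s)$ be the trace law of the string
\[
\big(\underbrace{\tfrac12,\dots,\tfrac12}_{L+s},\ \pi_1(s),\dots,\pi_m(s),\ \underbrace{\tfrac12,\dots,\tfrac12}_{2L-s}\big).
\]

In the middle block, the entry at position $i=L+s+j$ is $\frac12+b(-1)^{i-s}a(i)$. It equals $p_i^+$ for even $s$ and $p_i^-$ for odd $s$. All other positions satisfy $i\le2L$ or $i>n-2L$. Therefore \eqref{eq:env} gives the approximate periodicity
\begin{equation}\label{eq:per}
\|G(s)-Q_{p^+}\|_1\le ne^{-n^2/2}\quad(s\text{ even}),\qquad \|G(s)-Q_{p^-}\|_1\le ne^{-n^2/2}\quad(s\text{ odd}).
\end{equation}

The trace of $\ell$ fair coins is a string of fair bits whose length has law $B_\ell=\Bin(\ell,\rho)$. Hence
\begin{equation}\label{eq:fact}
G(s)=\mathcal K\big(B_{L+s}\otimes M(s)\otimes B_{2L-s}\big),
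\end{equation}
where the Markov kernel $\mathcal K$ maps $(k,x,k')$ to the concatenation of $k$ fair bits, a trace of $x$, and $k'$ fair bits. This kernel does not depend on $s$.

\subsection{Smoothness in the displacement}\label{sec:smooth}

We bound the finite differences of each factor in \eqref{eq:fact}. The lemma for the outer factors is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bin}
Let $v_1=\delta L/\rho$. For all integers $\ell\ge L$ and $r\ge1$,
\[
\Big\|\sum_{i=0}^r(-1)^i\binom riB_{\ell+i}\Big\|_1\le(r/v_1)^{r/2}.
\]
\end{lemma}

For the middle factor we move $s$ off the real axis.

\begin{lemma}\label{lem:strip}
If $|\Im s|\le\sigma$, then $\|M(s)\|_1\le\exp\big(10(\Im s)^2/(\eta\sigma)\big)$. Consequently, with $v_2=\eta\sigma/75$, for real $s$ and integers $1\le r\le\sigma$,
\[
\|\Delta^rM(s)\|_1\le(r/v_2)^{r/2}.
\]
\end{lemma}

\begin{proof}
For real $x$ let $\zeta(x)=\lambda\cosh((x-\mu)/\sigma)$. For real $u,v$ with $|v|\le1$ we have $\Re\cosh(u+iv)\ge\frac12\cosh u$ and $|\sinh(u+iv)|\le\cosh u$. So for $|y|\le\sigma$,
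\[
|a(x+iy)|\le1,\qquad |a'(x+iy)|\le\sigma^{-1}\zeta(x)e^{-\zeta(x)/2}.
\]
Since $a$ is real on the real axis, $|\Im a(x+iy)|\le|y|\sigma^{-1}\zeta(x)e^{-\zeta(x)/2}$.

Write $s=x+iy$ and $\zeta_j=\zeta(L+j+x)$. The real parts of $\pi_j(s)$ and $1-\pi_j(s)$ are at least $\eta/4$ and sum to one. The inequality $|w|\le\Re w+(\Im w)^2/(2\Re w)$, valid for $\Re w>0$, gives
\[
|\pi_j(s)|+|1-\pi_j(s)|\le1+\frac4\eta(\Im\pi_j(s))^2\le1+\frac{y^2}{\eta\sigma^2}\,\zeta_j^2e^{-\zeta_j}.
\]
The norm $\|M(s)\|_1$ is the product of the left sides. It remains to show that $\sum_j\zeta_j^2e^{-\zeta_j}\le10\sigma$.

On each side of $\mu$, the function $\zeta^2e^{-\zeta}$ of $x$ is unimodal and at most $1$. With $\xi=\frac\lambda2e^{|x-\mu|/\sigma}$ we have $\xi\le\zeta\le2\xi$, so its integral over that side is at most $4\sigma\int_0^\infty\xi e^{-\xi}\,d\xi=4\sigma$. The sum is therefore at most $2(4\sigma+1)\le10\sigma$.

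For the second claim, apply Cauchy's estimate on a circle of radius $y=\sqrt{r\eta\sigma/10}\le\sigma$ about any real point. It gives
\[
\|M^{(r)}(s)\|_1\le r!\,y^{-r}e^r\le\Big(\frac{10e^2r}{\eta\sigma}\Big)^{r/2}\le(r/v_2)^{r/2}.
\]
Finally, $\Delta^rM(s)=\int_{[0,1]^r}M^{(r)}(s+u_1+\dots+u_r)\,du$.
\end{proof}

\subsection{Statistical lower bound}\label{sec:alt}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Let $R=\lfloor\min(v_1,v_2)/9\rfloor$, so that $R\le\sigma\le L$. Write $A(s)=B_{L+s}$ and $A'(s)=B_{2L-s}$. The Leibniz rule for differences reads
\[
\Delta^R(A\otimes M\otimes A')(0)=\sum_{r_1+r_2+r_3=R}\frac{R!}{r_1!\,r_2!\,r_3!}\ \Delta^{r_1}A(0)\otimes\Delta^{r_2}M(r_1)\otimes\Delta^{r_3}A'(r_1+r_2).
\]
Every binomial law appearing here has index at least $L$, and differences of order zero have norm one. Since $\mathcal K$ is an $\ell_1$ contraction, \eqref{eq:fact} and Lemmas~\ref{lem:bin} and~\ref{lem:strip} yield
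\[
\|\Delta^RG(0)\|_1\le\big(2\sqrt{R/v_1}+\sqrt{R/v_2}\big)^R\le1 .
\]

Suppose $R\ge1$. The even and the odd binomial coefficients of order $R$ each sum to $2^{R-1}$. So \eqref{eq:per} gives
\[
\|\Delta^RG(0)\|_1\ge2^{R-1}\|Q_{p^+}-Q_{p^-}\|_1-2^Rne^{-n^2/2}.
\]
Combining the two displays,
\[
\TV(Q_{p^+},Q_{p^-})\le2^{-R}+ne^{-n^2/2}\le2^{1-R}\le4\cdot2^{-\min(v_1,v_2)/9}.
\]
The same bound is trivial when $R=0$. Together with \eqref{eq:sep} and the values of $v_1,v_2$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the lower bound, take $\eta=\frac12-\epsilon$ and $\epsilon'=(1-\eta)/2>\epsilon$ in Propositions~\ref{prop:red} and~\ref{prop:close}.

For the upper bound, take $N=\lceil16\epsilon^{-2}\rho^{-n}\rceil$ traces and average the intact ones. By Chebyshev's inequality, at least $8/\epsilon^2$ of them are intact except with probability $\epsilon^2/4$. In that case the expected error per coordinate is at most $\epsilon/5$. The total risk is at most $\epsilon/5+\epsilon^2/4\le\epsilon$.
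\end{proof}

\section{Subexponentially many traces suffice}

\begin{proposition}\label{prop:far}
Fix $\delta\in(0,1)$ and $c>0$. Suppose that for each $n$ in an infinite set we are given $p,q\in[0,1]^n$ with
\begin{equation}\label{eq:hyp}
\TV(Q_p,Q_q)\le e^{-cn}.
\end{equation}
Then $\|p-q\|_1=o(n)$.
\end{proposition}

Since $c$ is arbitrary, this says that $t(\epsilon)=e^{-o(n)}$ for every fixed $\epsilon$. Theorem~\ref{thm:const} then follows from Proposition~\ref{prop:red}. In the rest of this section we assume \eqref{eq:hyp}, take $n$ large, and write $d=p-q$, extended by zero outside $\{1,\dots,n\}$.

\subsection{Two $H^\infty$ estimates}

For $F:\{0,1\}^k\to[-1,1]$ define the \emph{profile}
\[
f(j)=\E_pF(X_{j+1},\dots,X_{j+k})-\E_qF(X_{j+1},\dots,X_{j+k}),\qquad0\le j\le n-k,
\]
and set $f(j)=0$ for other $j$. The first lemma says that profiles have almost no low-frequency content. Its proof uses a linear estimator of the kind considered in \cite{Chase,CDLSS}.

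\begin{lemma}\label{lem:low}
There is $c_1\in(0,1/10)$, depending only on $\delta$ and $c$, such that for large $n$ every profile with $k\le c_1n$ satisfies $|\hat f(\theta)|\le e^{-c_1n}$ for $|\theta|\le c_1$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
\Psi(z,y)=\sum_{j_1<\dots<j_k}(\E_p-\E_q)F(X_{j_1},\dots,X_{j_k})\;z^{j_1-1}y^{j_k-j_1-k+1}.
\]
Then $\Psi(e^{i\theta},0)=\hat f(\theta)$. Summing a geometric series for each gap shows that
\[
|\Psi(e^{i\theta},y)|\le M:=2n(4/\rho)^k\qquad\text{for }|y|\le1-\rho/4 .
\]

For a trace $Y$ and $\zeta,\xi\in\mathbb C$, let
\[
g(Y)=\sum_{t_1<\dots<t_k}F(Y_{t_1},\dots,Y_{t_k})\,\zeta^{t_1-1}\xi^{t_k-t_1-k+1}.
\]
The positions $j_1,\dots,j_k$ all survive with probability $\rho^k$. Given this, the two exponents in the corresponding term of $g$ are independent, with laws $\Bin(j_1-1,\rho)$ and $\Bin(j_k-j_1-k+1,\rho)$. Hence
\[
\E_pg-\E_qg=\rho^k\,\Psi(\delta+\rho\zeta,\ \delta+\rho\xi).
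\]

Take $\zeta=(e^{i\theta}-\delta)/\rho$, so that $1\le|\zeta|^2\le1+\theta^2/\rho^2$. If $|\xi|\le1/2$ and $\theta^2\le c\rho^2$, then $|g|\le n2^ke^{cn/2}$. By \eqref{eq:hyp},
\[
|\Psi(e^{i\theta},y)|\le Me^{-cn/2}\qquad\text{for }|y-\delta|\le\rho/2 .
\]
This disk lies strictly inside $|y|<1-\rho/4$. Either it contains $0$, or the two-constants theorem applies to the ring between the two circles. In both cases $|\hat f(\theta)|\le Me^{-\alpha cn/2}$ for some $\alpha=\alpha(\delta)>0$. It suffices to choose $c_1<1/10$ with $c_1^2\le c\rho^2$ and $c_1(2+\log(4/\rho))\le\alpha c/2$.
\end{proof}

The second lemma says that such a sequence cannot rise quickly after a long stretch of small values. It is a local version of the estimates for polynomials on arcs in \cite{BE,NP,DOS,PSW}.

\begin{lemma}\label{lem:rise}
Let $f:\mathbb Z\to[-2,2]$ have at most $n$ nonzero values, and let $T\ge1$. Suppose that $|\hat f|\le e^{-T}$ on $[-c_1,c_1]$ and that $|f(j)|\le e^{-T}$ for $j_0-T\le j<j_0$. Then, with $\kappa=c_1^3/160$,
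\[
|f(j_0+l)|\le7n\,e^{2l-\kappa T}\qquad\text{for }0\le l\le T .
\]
\end{lemma}

\begin{proof}
By translation assume $j_0=0$. Let $g(j)=f(j)e^{-j^2/(2T)}$. Then $\hat g(\theta)=\E\hat f(\theta+\Theta)$ with $\Theta\sim N(0,1/T)$. For $|\theta|\le c_1/2$ this gives $|\hat g(\theta)|\le e^{-T}+4ne^{-c_1^2T/8}$. Also $\sum_{j<0}|g(j)|\le2ne^{-T/2}$.

Thus the polynomial $H(z)=\sum_{j\ge0}g(j)z^j$ is bounded by $7n$ on the unit disk, and by $7ne^{-c_1^2T/8}$ on an arc of length $c_1$. On $|z|=1/2$ the Poisson kernel is at least $1/3$, so the arc has harmonic measure at least $c_1/(6\pi)\ge c_1/20$. The two-constants theorem gives $|H|\le7ne^{-\kappa T}$ on $|z|=1/2$. By Cauchy's estimate, $|g(l)|\le2^l\cdot7ne^{-\kappa T}$. Finally, $|f(l)|\le e^{l/2}|g(l)|$ for $0\le l\le T$.
\end{proof}

\subsection{Propagation of agreement}

Set
\[
c_2=\frac{\kappa c_1}4,\qquad\Lambda=\Big\lceil\frac6\kappa\Big\rceil,\qquad h=\Big\lfloor\frac{c_2n}{\Lambda+6}\Big\rfloor .
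\]
Note that $h/n$ tends to a positive constant.

\begin{lemma}\label{lem:step}
Let $x=x_n$ be an integer with $\lfloor c_2n\rfloor\le x\le n/2$. If $\sum_{i\le x}|d_i|=o(n)$, then $\sum_{i\le x+h}|d_i|=o(n)$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Consider the integer intervals
\[
I=(x-(\Lambda+5)h,\ x],\qquad J=(x,\ x+h].
\]
By a diagonal argument we may assume that the limits
\[
D(s)=\lim\frac1n\sum_{i\in I}|p_{i+s}-p_i|,\qquad s\in\mathbb Z,
\]
all exist. By hypothesis, replacing $p$ by $q$ gives the same limits. Let $\cP=\{s:D(s)=0\}$ be the set of approximate periods. It contains $0$ and is symmetric.

Let $w(s)=\big(\sin(c_1s/2)/(c_1s/2)\big)^2$, with $w(0)=1$. This sequence is nonnegative and summable. It is the characteristic function of a law on $[-c_1,c_1]$, so Lemma~\ref{lem:low} gives
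\begin{equation}\label{eq:fejer}
\Big|\sum_sw(s)f(j_0+s)\Big|\le e^{-c_1n}
\end{equation}
for every $j_0$ and every profile with $k\le c_1n$.

\medskip
\noindent\emph{Step 1: the interval $I$ fixes positions up to its periods.} We claim that
\begin{equation}\label{eq:step1}
\max_{l\in J}\Big|\sum_{s\in\cP}w(s)d_{l+s}\Big|\to0 .
\end{equation}
Fix an integer $R$. Let $E$ be the event that
\[
S_r(X):=\frac1n\sum_{i\in I}\operatorname{sign}(p_{i+r}-p_i)\,(X_i-p_i)<\frac{D(r)}2\qquad\text{for all }r\notin\cP\text{ with }|r|\le R .
\]
For $|s|\le R$ consider the shifted string $X^s=(X_{i+s})_i$. Under either $p$ or $q$, the statistic $S_r(X^s)$ has variance $O(1/n)$ and mean
\[
\frac1n\sum_{i\in I}\operatorname{sign}(p_{i+r}-p_i)(p_{i+s}-p_i)+o(1).
\]
This mean tends to $0$ if $s\in\cP$, and to $D(r)$ if $s=r$. Hence, under both $p$ and $q$, the probability that $X^s\in E$ tends to $\mathbf 1\{s\in\cP\}$.

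For $l\in J$, view $F=\mathbf 1_E\,X_l$ as a function of the window $I\cup J$. This window starts just after $j_0=x-(\Lambda+5)h$ and has length $(\Lambda+6)h\le c_1n$. The profile of $F$ satisfies $|f|\le1$ and
\[
f(j_0+s)=\mathbf 1\{s\in\cP\}\,d_{l+s}+o(1)\qquad\text{for }|s|\le R,
\]
uniformly in $l$. By \eqref{eq:fejer}, the limit superior of the left side of \eqref{eq:step1} is at most $2\sum_{|s|>R}w(s)$. Letting $R\to\infty$ proves the claim.

\medskip
\noindent\emph{Step 2: the discrepancy cannot break a period.} We claim that for each $s\in\cP$,
\begin{equation}\label{eq:step2}
\sum_{l\in J}|d_{l+s}-d_l|=o(n).
\end{equation}
Shifting $J$ by a fixed amount changes the sum by $O(1)$, so we may assume $s>0$. Put $u_l=p_{l+s}-p_l$ and $u'_l=q_{l+s}-q_l$. Since $s\in\cP$, both $\sum_{l\in I}|u_l|$ and $\sum_{l\in I}|u'_l|$ are $o(n)$.

Suppose that $\sum_{l\in J}|u_l-u'_l|\ge\gamma n$ along a subsequence, for a fixed $\gamma\in(0,1)$. Then at least $\gamma n/4$ sites $l\in J$ have $|u_l-u'_l|\ge\gamma/2$. After exchanging $p$ and $q$ if necessary, at least half of these also have $|u_l|\ge\gamma/4$. Each pair $\{l,l+s\}$ meets at most two other such pairs. So we can keep at least $\gamma n/24$ of these sites with pairwise disjoint pairs.

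From the sites kept, choose a set $U$ of size $m=\lfloor\gamma'n\rfloor$ and one more site $l_0\notin U$. The constant $\gamma'>0$ is taken small enough that this is possible and that $(\gamma/4)^m\ge e^{-h}$. Define
\[
F=\tfrac12\big(X_{l_0+s}-X_{l_0}-u'_{l_0}\big)\prod_{l\in U}(X_{l+s}-X_l).
\]
This is a function of the window $(x,x+2h]$ with $|F|\le1$, and its factors are independent. Under $q$ its mean is zero. So its profile satisfies
\begin{equation}\label{eq:big}
|f(x)|=\tfrac12|u_{l_0}-u'_{l_0}|\prod_{l\in U}|u_l|\ge\frac\gamma4e^{-h}.
\end{equation}

Now let $x-(\Lambda+2)h\le j<x-2h$. Moving the window to $(j,j+2h]$ moves $U$ into $I$. By the inequality of arithmetic and geometric means,
\[
|f(j)|\le\Big(\frac1m\sum_{l\in I}|u_l|\Big)^m+\Big(\frac1m\sum_{l\in I}|u'_l|\Big)^m\le e^{-\Lambda h}
\]
for large $n$, because both bases tend to zero while $m$ is proportional to $n$. By Lemma~\ref{lem:low}, we may apply Lemma~\ref{lem:rise} with $T=\Lambda h\le c_1n$, $j_0=x-2h$ and $l=2h$. It gives
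\[
|f(x)|\le7ne^{4h-\kappa\Lambda h}\le7ne^{-2h},
\]
which contradicts \eqref{eq:big}. This proves \eqref{eq:step2}.

\medskip
\noindent\emph{Conclusion.} Since $\sum_{s\in\cP}w(s)\ge w(0)=1$,
\[
\frac1n\sum_{l\in J}|d_l|\le\max_{l\in J}\Big|\sum_{s\in\cP}w(s)d_{l+s}\Big|+\sum_{s\in\cP}w(s)\cdot\frac1n\sum_{l\in J}|d_{l+s}-d_l| .
\]
The first term tends to zero by \eqref{eq:step1}. The second tends to zero by \eqref{eq:step2} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Take $k=1$ and $F(X_1)=X_1$. The profile is $f(j)=d_{j+1}$, which vanishes for $j<0$. Lemmas~\ref{lem:low} and~\ref{lem:rise}, with $j_0=0$ and $T=c_1n$, give
\[
|d_i|\le7ne^{-\kappa c_1n/2}\qquad\text{for }i\le c_2n .
\]
Starting from $x=\lfloor c_2n\rfloor$, a bounded number of applications of Lemma~\ref{lem:step} yields $\sum_{i\le n/2}|d_i|=o(n)$. Reversing $p$ and $q$ reverses their traces and preserves \eqref{eq:hyp}, so the same holds for the other half.
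\end{proof}

\appendix
\section{Proof of an auxiliary result}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
Identify a measure on the nonnegative integers with its generating function. The $\ell_1$ norm becomes the norm $\|\cdot\|_A$ of the Wiener algebra, which is submultiplicative. With $\varphi(z)=\delta+\rho z$, the measure in the lemma is $\varphi^\ell(1-\varphi)^r$. Let $k=\lfloor L/r\rfloor$. Since $\|\varphi\|_A=1$ and $kr\le\ell$,
\[
\|\varphi^\ell(1-\varphi)^r\|_A\le\|\varphi^k(1-\varphi)\|_A^r=\|B_k-B_{k+1}\|_1^r .
\]
As in \cite{PSW}, we bound the last norm by a $\chi^2$ divergence. The likelihood ratio is
\[
\frac{B_k(i)}{B_{k+1}(i)}=\frac{k+1-i}{\delta(k+1)}.
\]
Under $B_{k+1}$ it has mean $1$ and variance $\rho/(\delta(k+1))$. By the Cauchy--Schwarz inequality and $k+1\ge L/r$, we get $\|B_k-B_{k+1}\|_1^2\le\rho r/(\delta L)=r/v_1$.
\end{proof}

\end{document}
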